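\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{ques}[equation]{Question}
\renewcommand{\thesubsection}{\arabic{section}.\Alph{subsection}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\db}{\mathsf d^\ast}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Lower Bound for Difference Bases Beyond the Circle Relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mathsf D(n)$ be the least size of a set of integers whose differences cover $1,\dots,n$. Bernshteyn and Tait proved that $\lim \mathsf D(n)^2/n$ exceeds the Leech--R\'edei--R\'enyi bound $2.434467\ldots$ by an unspecified amount. They asked whether the limit equals the value of a relaxation to measures on the circle. We prove that $\mathsf D(n)^2>2.4347\,n$ for every $n$, and that the value of the relaxation is less than $2.4347$. The answer to their question is therefore negative.
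\end{abstract}

\maketitle

\section{Introduction}

Write $[n]=\{1,\dots,n\}$. A finite set $A\subset\Z$ with $[n]\subseteq A-A$ is a \emph{difference basis with respect to $n$}, and $\mathsf D(n)$ denotes the least size of such a set. R\'edei and R\'enyi \cite{RR} proved that
\[
\db=\lim_{n\to\infty}\mathsf D(n)^2/n
\]
exists. Their upper bound $8/3$ was lowered by Leech \cite{Le}, by Golay \cite{Go}, and to $2.6390\ldots$ by Georgiev, G\'omez-Serrano, Tao and Wagner \cite{GGTW}.

Our subject is the lower bound. Let $\theta=4.493409\ldots$ be the positive number that minimizes $\sin(\theta)/\theta$, and put
\[
\alpha_0=-2\sin(\theta)/\theta=0.434467\ldots,\qquad L=2\pi/\theta=1.398311\ldots.
\]
Leech \cite{Le}, refining \cite{RR}, showed that $\db\ge2+\alpha_0$. His argument sees a rescaled difference basis only modulo $L$. Let $\nu$ be the image in $\R/L\Z$ of Lebesgue measure on $[-1,1]$. Let $\mathsf a$ be the infimum of those $\alpha$ for which some positive measure $\mu$ on $\R/L\Z$, of total mass $\sqrt{2+\alpha}$, satisfies
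\begin{equation}\label{eq:circle}
\mu*\overline\mu\ge\nu,
\end{equation}
where $\overline\mu$ is the reflection of $\mu$. Up to normalization, this is the constant $\mathsf a$ of \cite{BT}.

\begin{theo}[Bernshteyn--Tait \cite{BT}]\label{theo:BT}
We have $\db\ge2+\mathsf a>2+\alpha_0$.
\end{theo}

The proof in \cite{BT} gives no numerical gain, and that paper closes by asking whether $\db=2+\mathsf a$. We give an explicit bound and show that it is out of reach of \eqref{eq:circle}.

\begin{theo}\label{theo:main}
Let $n,g\ge1$. If each element of $[n]$ has at least $g$ representations as a difference of two elements of a finite set $A\subset\Z$, then $|A|^2>2.4347\,gn$. In particular, $\db\ge2.4347$.
\end{theo}

\begin{theo}\label{theo:circle}
We have $2+\mathsf a<2.4347$. Consequently, $\db>2+\mathsf a$.
\end{theo}

Thus the gain of about $10^{-3}$ suggested by the computations mentioned in \cite{BT} cannot come from \eqref{eq:circle} alone. We recall that Yang and Liao \cite{YL} gave an effective version of Theorem~\ref{theo:BT}. We were unable to consult their paper, but by Theorem~\ref{theo:circle} every bound deduced from \eqref{eq:circle} is weaker than ours.

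Theorem~\ref{theo:main} follows from an inequality for functions.

\begin{theo}\label{theo:f}
Let $f\colon\R\to[0,\infty)$ be bounded, measurable and compactly supported. If $\int f(x)f(x+t)\,dx\ge1$ for all $|t|\le1$, then $(\int f)^2>2.4347$.
\end{theo}

Indeed, take $f=\sqrt{n/g}\,\sum_{a\in A}\one_{[a/n,(a+1)/n)}$. Its autocorrelation is at least $1$ at the points $k/n$ with $|k|\le n$, and is linear between them.

The continuous problem was posed by Barnard and Steinerberger \cite{BS}, and Kravitz \cite{Kr} identified it with the limit $g\to\infty$ of the discrete one. The recent paper of Chen and Gu \cite{CG} quotes $2+\alpha_0$ as the numerical lower bound for it. It also shows that the constant in Theorem~\ref{theo:f} cannot be replaced by $2.436778$.

We take from \cite{BT} the idea that an almost extremal measure must have one dominant atom, and that this conflicts with positivity. To get past $2+\mathsf a$ we work on the line, where the target density is at most $1$, whereas $\nu$ has density $2$ on a long arc. The price is that pairs of points at distance close to $L$, which the Leech bound does not penalize, need a separate argument.

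\section{Preliminaries}\label{sec:prelim}

\subsubsection*{Correlations}
For nonnegative functions $g,h$ we write $\|g\|=\int g$ and
\[
(g\star h)(t)=\int g(x)h(x+t)\,dx,\qquad S_g=g\star g,\qquad \widehat g(\xi)=\int g(x)e^{i\xi x}\,dx.
\]
We also write $\ip gh=\int gh$ and $x_+=\max(x,0)$. Note that $S_g$ is even, $\widehat{S_g}=|\widehat g|^2$, and $S_g*S_h=S_{g\star h}$. Decimal constants in inequalities are rounded in the safe direction.

\subsubsection*{The weight}
Put $\delta=L-1$ and $W(t)=1-\cos\theta t$. The function $W$ is $L$-periodic, $\sqrt W$ is subadditive, and $W\ge1.217$ on $[\delta,1]$. Moreover $10t^2-17t^4\le W(t)\le10.1t^2$ for all $t$, and $W(t)\ge10t^2$ for $|t|\le0.07$.

\subsubsection*{The defect}
Until the end of Section~\ref{sec:proof}, $f$ is a counterexample to Theorem~\ref{theo:f}. Put
\[
M=\|f\|,\quad R=S_f,\quad \zeta=R-\one_{[-1,1]}\ge0,\quad z=\widehat f(\theta),\quad
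\Delta_0=\int_{|t|\le1}W\zeta,\quad \Delta_1=\int_{|t|>1}W\zeta.
\]
Evaluating $\widehat R$ at $0$ and at $\theta$ gives the Leech bound as an identity:
\begin{equation}\label{eq:defect}
\Delta:=M^2-2-\alpha_0=|z|^2+\Delta_0+\Delta_1\le0.000233.
\end{equation}
Hence $1.56027\le M\le1.5604$ and $|z|\le0.0153$.

\subsubsection*{Splittings}
If $g,h\ge0$ and $g+h\le f$, then $P=g\star h$ satisfies $P(t)+P(-t)\le R(t)$. Let $P^0$ equal $P/R$ on $[-1,1]$ and $0$ elsewhere, and let $P^1=P-P^0$. Then
\begin{equation}\label{eq:split}
P^0(t)+P^0(-t)\le1,\qquad P^1(t)+P^1(-t)\le\zeta(t),\qquad \ip W{P^1}\le\Delta/2.
\end{equation}

\begin{lemma}\label{lem:piece}
If $0\le g\le f$, then $|\widehat g(\theta)|\le0.6633+|z|/2\le0.671$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:split} to $P=g\star(f-g)$ and use $-\cos\theta t\le W(t)/2$. This gives
\[
|\widehat g(\theta)|^2-|z||\widehat g(\theta)|\le-\int P(t)\cos\theta t\,dt\le\int_0^1(-\cos\theta t)_+\,dt+\frac\Delta4<0.43985.\qedhere
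\]
\end{proof}

\subsubsection*{Far pairs}
A pair $(x,y)$ is \emph{far} if $y-x>1$. The \emph{mass} of a set of pairs is its measure under $f(x)f(y)\,dx\,dy$, and its \emph{cost} is the integral of $W(y-x)$ over it. Let $\beta$ be the mass of all far pairs. Their total cost is $\Delta_1/2$. We put
\[
V_+(x)=\int_{x+1}^\infty W(y-x)f(y)\,dy,\qquad V_-(y)=\int_{-\infty}^{y-1}W(y-x)f(x)\,dx.
\]

\section{Proof of Theorem~\ref{theo:f}}\label{sec:proof}

We bound $\beta$, use this to find a heavy cluster, study the remaining mass, and finally contradict \eqref{eq:defect}.

\subsection{There are few far pairs}

Put $\tau=0.0156-0.16|z|$ and $w=10\tau^2$. Then $\tau\ge0.01315$ and $w\le0.002434$.

\begin{lemma}\label{lem:rect}
Let $I,I'$ be intervals with $1<y-x<2$ for all $(x,y)\in I\times I'$. Then
\[
w\int_If\int_{I'}f\le\max\Big(\int_IV_+f,\ \int_{I'}V_-f\Big).
\]
\end{lemma}

\begin{proof}
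Suppose not. Choose $x\in I$ with $V_+(x)<w\int_{I'}f$, and $y\in I'$ with $V_-(y)<w\int_If$. Write $y-x=(y-x')+(x'-y')+(y'-x)$ and average over $(x',y')\in I\times I'$. This gives $\sqrt{W(y-x)}\le3\sqrt w$, so $|y-x-L|\le0.05$.

Let $A,C,B$ be the restrictions of $f$ to $(-\infty,y-1)$, $[y-1,x+1]$ and $(x+1,\infty)$. Put
\[
\sigma=A+B,\qquad a=\|\sigma\|,\qquad m=M-a,\qquad P=A\star C+C\star B.
\]
Then $P$ is supported in $[0,\infty)$, and $R(t)=S_\sigma(t)+S_C(t)+P(t)+P(-t)$.

Give a point $x'$ of $A$ the \emph{offset} $s=x'-y+L$, and a point $y'$ of $B$ the offset $s=x+L-y'$. Offsets are less than $\delta$, and $W(s)$ has mean at most $w$ over each of $A$ and $B$. A pair counted by $P$ has length $t=\delta+c-s$. Here $c\in[0,1.05-\delta]$ is the distance from its point in $C$ to the relevant end of $[y-1,x+1]$.

\smallskip
\emph{Step 1: $P$ has little mass outside $[\delta,1]$.} Since $t+s\in[\delta,1.05]$, we have
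\[
1.2W(s)+4W(t)\ge5.2-\sqrt{17.44+9.6\cos\theta(t+s)}\ge1.
\]
Therefore
\begin{equation}\label{eq:Pfar}
\int_1^\infty P\le1.2\,w\,am+2\Delta\le0.0023.
\end{equation}

To treat $[0,\delta]$, put $N=W/10$, $\gamma=2.12+65\tau\in[2.97,3.14]$ and $s_1=c+2\tau$. Let $\omega(c)=25+\gamma/(s_1^2-\tau^2)$ for $c\le\delta$, and $\omega(c)=0$ for $c>\delta$. Let $\chi\ge0$ be the $L$-periodic function given by
\[
\chi(u)=25\tau^2+\begin{cases}2.12+32.5|u|-\gamma(u^2-\tau^2)/(3\tau^2),&-2\tau\le u<0,\\ \gamma\tau^2/(u+1.5\tau)^2,&0\le u\le\delta+\tau,\end{cases}
\]
and by $0$ on the rest of the period. We claim that, for $u=c-s$,
\begin{equation}\label{eq:point}
(2.12+32.5|u|)\one_{u<0}\le\chi(u)+\omega(c)\big(N(s)-\tau^2\big).
\end{equation}
We use the elementary inequalities
\[
\frac{s^2-\tau^2}{s_1^2-\tau^2}\ge\frac{u^2-\tau^2}{3\tau^2}\quad(-2\tau\le u<0),\qquad
\frac{s^2-\tau^2}{s_1^2-\tau^2}\ge-\frac{\tau^2}{(u+1.5\tau)^2}\quad(u\ge0).
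\]
At $c=0$ the second one reads $(1-\xi^2)(1.5-\xi)^2\le3$. It persists for $c>0$ because $\sqrt{s_1^2-\tau^2}$ has derivative at least $1$ in $c$.

If $u\ge0$, then \eqref{eq:point} is trivial unless $c\le\delta$ and $N(s)<\tau^2$. By periodicity this reduces to $|s|<\tau$. As $N(s)\ge s^2$ for $|s|\le0.07$, the two inequalities settle this case. They also settle the case $-2\tau\le u<0$, $s\le0.07$.

In the remaining cases $u<0$ and $2\tau\le s<\delta$, so that
\[
N(s)-\tau^2\ge(1-1.8s^2)(s^2-\tau^2)\ge0.71s^2.
\]
If $s\le s_1$, the factor $1-1.8s^2$ loses at most $1.8\gamma s^2$, and the summand $25$ of $\omega$ makes up for it. If $s>s_1$, put $\xi=1-s_1/s$ and use $(1-\xi)^{-2}\ge1+11\xi^2$ to get
\[
\omega(c)(N(s)-\tau^2)\ge\gamma(1-1.8s^2)(1+11\xi^2)+17.7s^2\ge\gamma+23\xi^2+12s^2\ge\gamma+32.5(s-s_1).
\]
The last expression equals $2.12+32.5|u|$, so \eqref{eq:point} holds.

Integrate \eqref{eq:point} over the pairs counted by $P$. The term with $\omega$ has nonpositive integral. The integral of $\chi$ over a period is at most $5.19\tau+99\tau^2$, and $\chi(t-\delta)\le3.1W(t)$. Since $P\le R$, we obtain
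\begin{equation}\label{eq:Pnear}
\int_0^\delta\big(2.12+32.5(\delta-t)\big)P(t)\,dt\le5.19\tau+99\tau^2+1.55\Delta\le0.1055-1.28|z|.
\end{equation}

\smallskip
\emph{Step 2: $0.603\le a\le0.668+0.51|z|$.} We have
\begin{equation}\label{eq:Pcos}
\int P(t)\cos\theta t\,dt=-|\widehat\sigma(\theta)|^2+\operatorname{Re}\big(\overline{\widehat\sigma(\theta)}\,z\big).
\end{equation}
On $[0,\delta]$, the function $1+\cos\theta t$ is at most $0.37$ times the weight in \eqref{eq:Pnear}. Its integral over $[\delta,1]$ is $0.16722\ldots$. Hence
\[
a(M-2a-|z|)\le\int(1+\cos\theta t)P(t)\,dt\le0.211-0.47|z|,
\]
which excludes $0.2\le a\le0.603$. The pairs with length in $(0.652,1)$ have mass at least $0.348$, and each has an end in $\sigma$. So $aM\ge0.348$, and therefore $a\ge0.603$.

For the upper bound, note that $\ip W{S_A}=\|A\|^2-|\widehat A(\theta)|^2\le2w\|A\|^2$, and similarly for $B$. If a pair in $A\times B$ is not far, its offsets satisfy $\delta-0.05\le s+s'<2\delta$. Then $2W(s)+2W(s')\ge W(s+s')\ge0.99$. Such pairs therefore have mass at most $4.05w\|A\|\|B\|$, and
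\[
a^2-|\widehat\sigma(\theta)|^2=\ip W{S_\sigma}\le2w(\|A\|^2+\|B\|^2)+16.2w\|A\|\|B\|+\Delta\le5.05wa^2+\Delta.
\]
Lemma~\ref{lem:piece} now gives the upper bound on $a$.

\smallskip
\emph{Step 3: a Leech-type inequality for $C$.} Let $H(t)=1-\cos12.5t$. Then $\ip H{S_C}\le m^2$. Since $R\ge1$ on $[-1,1]$,
\[
2\int_0^1HP\ge\int_{-1}^1H-m^2-\int_{-1}^1HS_\sigma.
\]
We have $H\le7.74W$ on $[-1,1]$ and $H\le1.65W$ on $[\delta,1]$. Applying the first bound to $S_A+S_B$ and the second to $A\star B$ gives $\int_{-1}^1HS_\sigma\le1.65\ip W{S_\sigma}+12.2wa^2$. By \eqref{eq:Pcos}, $\ip WP+\ip W{S_\sigma}\le a(M+|z|)$. So the function $G=2H\one_{[0,1]}+2.65-1.65W$ satisfies
\begin{align*}
\ip GP&\ge2.0106-M^2+3aM-3.65a^2-12.2wa^2-1.65a|z|\\
&\ge-0.4241+4.6808a-3.68a^2-1.65a|z|\ \ge\ 1.0602-1.28|z|.
\end{align*}
By concavity, the last inequality needs to be checked only at the two endpoints in Step 2.

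On the other hand, $G(\delta)<2.12$ and $|G'|<32.5$ on $(0,1)$, so \eqref{eq:Pnear} bounds $\int_0^\delta GP$. Next, $\int_\delta^1G=0.94445\ldots$. Within $[\delta,1]$, the function $G$ is negative only inside $[0.495,0.545]$, and its negative part has integral less than $0.0032$. Also $G\le3.9W$ on $[\delta,1]$. Using \eqref{eq:Pfar}, we conclude that
\[
\ip GP\le(0.1055-1.28|z|)+0.9477+0.0005+2.65\cdot0.0023\le1.0598-1.28|z|,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{lem:beta}
We have $2\beta+439\Delta_0\le0.109$.
\end{lemma}

\begin{proof}
If $y-x\ge2$, split $f$ at $x+1$ and apply Lemma~\ref{lem:piece} to both parts. This gives $V_+(x)+V_-(y)\ge M-1.342>0.218$.

Call a far pair $(x,y)$ \emph{regular} if $V_+(x)<0.109$, $V_-(y)<0.109$ and $|y-x-L|\le0.06$. The pairs failing one of the first two conditions have cost at least $0.109/(2M)>0.0349$ times their mass. Every other irregular pair has $W(y-x)>0.036$. So the mass $\beta_0$ of regular pairs satisfies $\beta\le\beta_0+14.5\Delta_1$.

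Consider regular pairs $(x,y)$ and $(x',y')$ with $x'-x>0.15$. Then $L+0.09<y'-x<2$ and $y-x'<L-0.09$. There are two possibilities.
\begin{itemize}
\item If $(x',y)$ is far, then $(x,y')$ and $(x',y)$ are both far with $W>0.08$. Such quadruples have mass at most $(\Delta_1/0.16)^2$.
\item Otherwise $y'-x\ge2L-1.12$, so $W(y'-x)>0.685$. Given $(x,y')$, the difference $y-x'$ lies in a subinterval of $[0.67,1]$ of length at most $0.24$. Such quadruples have mass at most $(0.24+\Delta)\Delta_1/1.37$.
\end{itemize}
In total, the quadruples with $|x-x'|>0.15$ have mass at most $0.37\Delta_1$.

If $\beta_0>0$, it follows that for some $x_0$ the regular pairs with $|x-x_0|\le0.15$ have mass at least $\beta_0-0.37\Delta_1/\beta_0$. These pairs satisfy $|y-x_0-L|\le0.21$, so Lemma~\ref{lem:rect} bounds their mass by $\Delta_1/(2w)$. Hence $\beta_0\le\Delta_1/(2w)+0.74w$. As $1/w>410$,
\[
2\beta+439\Delta_0\le(1/w+29)(0.000233-|z|^2)+0.0037.
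\]
The product on the right is a function of $|z|$ alone, and its maximum is less than $0.105$.
\end{proof}

\subsection{A heavy cluster}

Put $r=\pi/150=0.02094\ldots$.

\begin{lemma}\label{lem:cluster}
After a translation, $A=f\one_{[-r,r]}$ satisfies $\|A\|>0.48$ and $\int A(x)\sin75x\,dx=0$.
\end{lemma}

\begin{proof}
Let $\varphi(t)=\one_{[-r,r]}(t)\cos75t$ and $J=\|\varphi\|=2/75$. Put $E=\ip\varphi R$ and $D=140\Delta_0\le0.033$. Since $1-\varphi\le280W$ on $[-1,1]$, Lemma~\ref{lem:beta} gives
\begin{equation}\label{eq:E}
E\ge J+\alpha_0-2\beta-2D\ge0.3521+1.13D.
\end{equation}

For a splitting $f=g+h$ put $P=g\star h$ and
\[
X=\ip\varphi{S_g},\qquad Y=\ip\varphi{S_h},\qquad Z=\ip\varphi P,
\]
so that $E=X+Y+2Z$. We have $\varphi(t+t')+\varphi(t-t')\ge2\varphi(t)\varphi(t')$, and hence $XY\le\ip\varphi{S_g*S_h}=\ip\varphi{S_P}$.

Let $e_1$ and $e_2$ be the masses of $P^1$ inside and outside $[-1,1]$. By \eqref{eq:split}, $e_1\le Z+D$ and $e_2\le\beta\le0.0545$. Since $P^0\le1$,
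\[
\ip\varphi{S_P}\le J(\|P\|-e_1-e_2)+2Je_1+e_1^2+e_2^2+(J+\Delta)\Delta.
\]
The last term accounts for pairs of arguments on opposite sides of $1$ or of $-1$. Therefore
\begin{equation}\label{eq:cut}
XY\le J\|g\|\|h\|+0.0016+J(Z+D)+(Z+D)^2.
\end{equation}

First take $g=f\one_{(-\infty,c)}$, with $c$ chosen by continuity so that $X=Y=E/2-Z$. Then \eqref{eq:cut} and \eqref{eq:E} give
\[
Z\ge\frac{E^2/4-0.01784-JD-D^2}{E+J+2D}\ge0.0345.
\]
For $x<c<y$ we have $\varphi(y-x)\le\varphi(c-x)\varphi(y-c)$, so $Z\le(\varphi*f)(c)^2/4$. Thus $U=\max(\varphi*f)$ satisfies $U^2\ge0.138$.

Translate so that this maximum is attained at $0$. For $|y|\le r$ we have $\int A(x)\cos75(y-x)\,dx\le(\varphi*f)(y)\le U$, with equality at $y=0$. This proves the assertion about the sine integral.

Now take $g=A$ and put $b=\|A\|$. Then $X\ge|\widehat A(75)|^2=U^2$ and $X+Z=\ip A{\varphi*f}\le Ub$. Substituting $Y=E-X-2Z$ in \eqref{eq:cut} gives
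\[
E\le b^2+\frac{Jb(M-b)+0.0016+JD+D^2}{U^2}+(J+2D)\Big(\frac bU-1\Big).
\]
If $b\le0.48$, the right side is less than $0.3501+1.02D$, contrary to \eqref{eq:E}.
\end{proof}

From now on $A$ denotes this cluster and $b=\|A\|$. Let $\bar x$ and $v$ be the mean and variance of $A/b$. We have $|y-1.38\sin y|\le0.192$ for $|y|\le\pi/2$. Also $2b^2v=\int t^2S_A\le\frac23(2r)^3+\Delta/10$. Hence
\begin{equation}\label{eq:moments}
|\bar x|\le0.0026,\qquad v\le v_0:=0.000157.
\end{equation}
It follows that, for all $y$,
\begin{equation}\label{eq:WA}
0.99\,W(y-\bar x)\le(W*A)(y)/b\le W(y-\bar x)+10.1v.
\end{equation}
The lower bound is Jensen's inequality when $y-\bar x$ is within $0.3$ of $L\Z$, and everything else follows from Taylor's formula. In particular $|\widehat A(\theta)|\ge0.9984b$, so $b\le0.673$ by Lemma~\ref{lem:piece}.

\subsection{The remaining mass}

Put
\[
h=f\one_{\{0.07<|x|\le1.025\}},\qquad\sigma=f-h,\qquad a=\|\sigma\|,\qquad m=M-a,\qquad p=A\star h.
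\]
Call $x$ \emph{outer} if $|x|>1.025$, and \emph{stray} if it is outer and $|x-L|>0.2$. Write $\Delta_1=\Delta_h+\Delta_\sigma$, where $\Delta_h=\int_{|t|>1}WS_h$. Thus $\Delta_\sigma/2$ is the cost of the far pairs with an end in $\sigma$.

An outer point is far from every point of $A$, so \eqref{eq:WA} gives
\begin{equation}\label{eq:outer}
\int_{|x|>1.025}W(x-\bar x)f(x)\,dx\le0.00025.
\end{equation}
Hence $0.671\ge|\widehat\sigma(\theta)|\ge(1-W(0.0726))a-0.00025$, and so $a\le0.72$.

On the support of $p$ we have $0.049\le|t|\le1.046$ and $W\ge0.024$. Thus $\|p^1\|\le0.0049$, and every interval $I$ satisfies
\begin{equation}\label{eq:local}
\int_Ih\le\frac{|I|+2r+\|p^1\|}b\le\frac{|I|+0.047}{0.48}.
\end{equation}

\begin{lemma}\label{lem:side}
After reflecting $f$ if necessary, the following hold.
\begin{enumerate}
\item[(i)] The stray points have mass at most $0.0015$.
\item[(ii)] $0.0142\int_{|t|>1}S_h\le\Delta_h$.
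\item[(iii)] $0.004\int_{|t|>1}\sigma\star h\le0.2\Delta_\sigma$.
\item[(iv)] $0.0015\int_{L-0.2}^{L+0.2}f\le0.8\Delta_\sigma+4\cdot10^{-6}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F(t)=(0.6-\cos\theta t)_+\le\min(W(t),1.6)$. We have
\[
\ip F{A\star(f-A)}\ge0.6b(M-b)+|\widehat A(\theta)|^2-b|z|\ge0.5334.
\]
As $F$ vanishes on $[-0.2,0.2]$, \eqref{eq:split} gives $\ip F{p^0}\ge0.533$. We shall use the bounds $\int_0^{0.521}F<0.2071$ and $\int_0^{0.571}F<0.2757$. Let $u_\pm$ be the mass of $p^0$ on $\{\pm t\ge0.521\}$. Then $u_++u_-\ge0.2036$, and we may assume that $u_+\ge u_-$.

Let $h_s=h\one_{(s,\infty)}$ and $q_s=(A\star h_s)^0$. Suppose that either $s=1/2$, or $s=y+1$ with $y\in[-1.025,-0.33]$. Then $0\le q_s\le\one_{[0,1]}$, and $q_s(t)=p^0(t)$ for $t\ge s+r$. For $0\le\epsilon\le0.0142$, \eqref{eq:WA} gives
\begin{equation}\label{eq:bath}
b\int\big(W(x-y)-\epsilon\big)h_s(x)\,dx\ge\int\big(W(t-y+\bar x)-\epsilon-0.0016\big)q_s(t)\,dt-3\cdot10^{-6}.
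\end{equation}
The error term covers $(A\star h_s)^1$, which contributes negatively only at points with $W(t)\ge0.9$. For a given value of $\|q_s\|$, the right side is smallest when $q_s$ fills a sublevel set of $W(t-y+\bar x)$. Note that $\int_{-u/2}^{u/2}W\ge0.83u^3$ for $0\le u\le0.22$.

Take $s=1/2$ and $\epsilon=0$, and integrate \eqref{eq:bath} against $h(y)$ over $y<-1/2$. With $u=\min(u_+,0.22)$, we get
\[
u_-\,(0.83u^3-0.0016u-3\cdot10^{-6})\le b^2\Delta/2\le5.3\cdot10^{-5}.
\]
Since $u_+\ge\max(u_-,\,0.2036-u_-)$, this forces $u_-<0.01$ and $u_+>0.19$.

(i) A stray point at distance at least $0.2$ from $L\Z$ has cost at least $0.17$ per unit mass against $A$. Any other stray point is far from all of $(1/2,1.025]$, with $W\ge0.287$ on these pairs. That interval has mass at least $u_+/b>0.28$. So the stray mass is at most $\Delta/0.16<0.0015$.

(ii) It suffices to show that $\int_{y+1}^\infty(W(x-y)-0.0142)h(x)\,dx\ge0$ for every $y\ge-1.025$. If $y\ge-0.33$, then $1<x-y\le1.355$ and the integrand is nonnegative. Otherwise we use \eqref{eq:bath} with $s=y+1$ and $\epsilon=0.0142$.

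If $y\le-0.45$, then $\|q_s\|\ge(0.533-0.016-0.2757)/1.6>0.15$. The right side of \eqref{eq:bath} is then at least $0.83\cdot0.15^3-0.0158\cdot0.15-3\cdot10^{-6}>0$.

If $-0.45<y<-0.33$, the same count gives $\|q_s\|\ge-0.3-y>0.03$. The worst case is now $q_s=\one_{[1.3+y,\,1]}$. The left end of this interval is at distance between $0.0957$ and $0.101$ from the zero $y-\bar x+L$ of the weight. So the mean of $W(t-y+\bar x)$ on it is at least $9.9\cdot0.0957^2/4>0.022$, and the right side is again positive.

(iii) We show that the far pairs joining $\sigma$ to $h$ have mass at most $100\cdot\Delta_\sigma/2$. Those with $W\ge0.01$ have mass at most $100$ times their own cost. Each of the others joins an outer point $x$ to a point of $h$ within $0.032$ of $x+L\Z$. Thus $x$ is at distance more than $0.038$ from $L\Z$. By \eqref{eq:local}, the partners of such an $x$ have mass at most $2\cdot0.111/0.48<0.47$. By \eqref{eq:WA}, this is less than $100(W*A)(x)$. So these pairs are paid for by the pairs joining outer points to $A$.

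(iv) Lemma~\ref{lem:rect} with $I=[-r,r]$ and $I'=[L-0.2,L+0.2]$ gives $\int_{I'}f\le\Delta_\sigma/(0.96w)$. It remains to note that $(0.0015/(0.96w)-0.8)_+\,(0.000233-|z|^2)\le4\cdot10^{-6}$.
\end{proof}

\subsection{The test function}

Put
\[
g(t)=\tfrac{32}3(0.042^2-t^2)_+,\qquad\psi(t)=g(t)-\tfrac14g(t/2).
\]
Let $\psi_0=\psi(0)=0.014112$ and $c=\int\psi=\frac12\int g=0.0005268\ldots$. Then $\psi(t)=\psi_0-10t^2$ for $|t|\le0.042$, and $-\psi_0/4\le\psi\le0$ elsewhere. The next lemma is a form of the familiar triangle inequality for covariograms. It is here that density $1$, rather than $2$, is decisive.

\begin{lemma}\label{lem:cov}
We have $\ip\psi{S_p}/b^2\le cm/b+0.005\|p^1\|$.
\end{lemma}

\begin{proof}
For $x_1,x_2,x_3\in[0,1]$ we have $x_1x_2+x_2x_3-x_1x_3\le x_2$. Hence $2S_{p^0}(t)-S_{p^0}(2t)\le\|p^0\|$. Integrating against $g/2$ gives $\ip\psi{S_{p^0}}\le c\|p^0\|=c(bm-\|p^1\|)$. The other terms of $\ip\psi{S_p}$ contribute at most $2\|\psi_+\|\|p^1\|+\psi_0\|p^1\|^2$, and $\|\psi_+\|<0.00071$.
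\end{proof}

Let $\rho=S_A/b^2$, an even probability density of variance $2v$. Let $K(t)=\cos^{16}(\theta t/2)$, so that $K\ge1-4W\ge1-40.4t^2$. Put
\[
\lambda=0.002,\qquad\kappa=\psi_0-\lambda-20v\in[0.008972,\,0.012112],\qquad\Phi=\lambda+\kappa K-\psi*\rho.
\]

\begin{lemma}\label{lem:Phi}
The function $\Phi$ has the following properties.
\begin{enumerate}
\item[(i)] $\Phi\le W$ for $|t|\le1$; $\Phi\le W-0.006$ for $0.049\le|t|\le1$; and $\Phi\le0.0142$ for $|t|>1$.
\item[(ii)] $\Phi\ge-5v$ everywhere, and $\Phi\ge\lambda$ for $|t|\ge0.03$.
\item[(iii)] $\ip\Phi{S_A}\ge4.1b^2v$.
\item[(iv)] $(\Phi*A)(x)/b$ is at least $0.00168$ for $r\le|x|\le0.04$, and at least $0.0032$ for $0.04\le|x|\le0.07$.
\end{enumerate}
\end{lemma}

\begin{proof}
From $\psi\ge\max(\psi_0-10t^2,\,-\psi_0/4)$ we get $\Phi\le\min(10t^2,\,1.25\psi_0)$. Also $\psi*\rho$ vanishes for $|t|>1$. This gives (i).

Let $\Gamma=\widehat\rho(53)$. By \eqref{eq:moments}, the fourth moment of $\rho$ is at most $2(r+0.0026)^2v+6v^2$. Taylor's formula gives
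\[
0.558\le1-2809v\le\Gamma\le1-2134v.
\]
Since $\psi\le\frac{\psi_0}2(1+\cos53t)$, we have
\begin{equation}\label{eq:minor}
\Phi(t)\ge\lambda+\kappa(1-40.4t^2)-\tfrac{\psi_0}2(1+\Gamma\cos53t)=\tfrac{\psi_0}2(1-\Gamma\cos53t)-20v-40.4\kappa t^2.
\end{equation}

For $|t|\le0.03$ we have $1-\cos53t\ge1100t^2$, so the second form is at least $-5v$. On $[0.03,0.07]$ we have $\cos53t\le0$, and on $[0.07,0.08]$ we have $\cos53t\le-0.45$. In both ranges the first form is at least $\lambda$. For $|t|\ge0.08$ we have $\psi*\rho\le0$. This proves (ii).

Integrating \eqref{eq:minor} against $\rho$ gives $\frac{\psi_0}2(1-\Gamma^2)-20v-80.8\kappa v$, which is at least
\[
v\,\big(15.057\,(2-2134v)-20-80.8\,(0.012112-20v)\big)\ge4.1v.
\]
This is (iii).

For (iv), write $\widehat A(53)/b=C+iS$, so that $C^2+S^2=\Gamma$. For $|y|\le\pi/2$ we have $|\sin(53y/75)-0.835\sin y|\le0.065$. By Lemma~\ref{lem:cluster}, $|S|\le0.065$, and hence $0.744\le C\le\sqrt\Gamma$. Now \eqref{eq:minor} gives
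\[
\frac{(\Phi*A)(x)}b\ge\lambda+\kappa\big(1-40.4((|x|+0.0026)^2+v)\big)-\tfrac{\psi_0}2\big(1+\Gamma(C\cos53x+0.065|\sin53x|)\big).
\]
For $r\le|x|\le\pi/106$, replace $\Gamma$ by $1-2134v$ and $C$ by the square root of this. The resulting bound increases in $|x|$ and decreases in $v$, and at $(r,v_0)$ it exceeds $0.00168$. For $\pi/106\le|x|\le0.04$ we have $\cos53x\le0$, and the bound exceeds $0.0027$. For $0.04\le|x|\le0.07$ we have $\cos53x\le-0.522$, and the bound exceeds $0.0032$.
\end{proof}

We now estimate the terms of the identity
\begin{equation}\label{eq:master}
\Delta_0=\int_{-1}^1(W-\Phi)\zeta+\int_{-1}^1\Phi\cdot\big(S_\sigma+2\,\sigma\star h+S_h-1\big).
\end{equation}
Let $a_1$ and $a_2$ be the masses of $f$ on $\{r<|x|\le0.04\}$ and on $\{0.04<|x|\le0.07\}$. Let $a_3$ be the stray mass.

\smallskip
\emph{The first integral} is at least $0.012\int_{-1}^1p^1$, by Lemma~\ref{lem:Phi}(i) and \eqref{eq:split}.

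\smallskip
\emph{The term $S_\sigma$} contributes, by Lemma~\ref{lem:Phi}(ii)--(iv), at least
\[
4.1b^2v+2b(0.00168a_1+0.0032a_2)-5v(a-b)^2.
\]

\emph{The term $2\,\sigma\star h$.} We have $\Phi\ge\lambda-0.0028\cdot\one_{|t|<0.03}$. A point of $\sigma$ within $0.03$ of the support of $h$ is counted by $a_2$ or $a_3$. By \eqref{eq:local}, the part of $h$ within $0.03$ of it has mass at most $0.077/0.48$. Using Lemma~\ref{lem:side}(iii), we find that the contribution is at least
\[
2\lambda am-0.2\Delta_\sigma-0.0009(a_2+a_3).
\]

\emph{The terms $S_h-1$.} Here $\ip{\psi*\rho}{S_h}=\ip\psi{S_p}/b^2$ and $\int_{-1}^1K<0.2747$. By Lemmas~\ref{lem:side}(ii), \ref{lem:cov} and \ref{lem:Phi}(i), the contribution is at least
\[
\lambda(m^2-2)+\kappa\big(\ip K{S_h}-0.2747\big)-c(m/b-1)-0.005\|p^1\|-\Delta_h.
\]
By the binomial theorem, $\ip K{S_h}=2^{-16}\sum_j\binom{16}{8+j}|\widehat h(j\theta)|^2$. We have $|\widehat f(j\theta)|^2\ge\alpha_0+2\sin(j\theta)/(j\theta)-(j^2-1)\Delta$. Hence $|\widehat h(2\theta)|\ge0.726-a$ and $|\widehat h(3\theta)|\ge0.741-a$. Also $|\widehat h(\theta)|^2\ge a^2-2a\epsilon$, where, by \eqref{eq:outer},
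\[
\epsilon:=|z|+\int W(x-\bar x)\sigma(x)\,dx\le|z|+10.1bv+0.0184a_1+0.0533a_2+0.00025.
\]
Keeping the terms with $|j|\le3$ and completing the square, we obtain
\[
\kappa\big(\ip K{S_h}-0.2747\big)\ge\kappa\big(0.0376+0.92(a-0.631)^2\big)-0.0061\epsilon.
\]

Insert these estimates into \eqref{eq:master} and add $|z|^2+\Delta_h+\Delta_\sigma$ to both sides. The net coefficients of $a_1$ and $a_2$ are at least $0.0015$, and $(4.1b^2-0.062b)v\ge0.9v$. Lemma~\ref{lem:side}(iv) converts the remaining $0.8\Delta_\sigma$ into the mass near $L$. Since $m^2+2am-2\ge\alpha_0-a^2$, we arrive at
\begin{equation}\label{eq:final}
\Delta\ge T(a,b,v)-2\cdot10^{-5},
\end{equation}
where
\begin{align*}
T(a,b,v)={}&0.002(0.4344-a^2)+(0.012112-20v)\big(0.0376+0.92(a-0.631)^2\big)\\
&-0.000527\Big(\frac{1.5604-a}b-1\Big)+0.0015(a-b)+0.9v-5v(a-b)^2.
\end{align*}
In units of $10^{-6}$, the error in \eqref{eq:final} consists of at most $9.4$ from $|z|^2-0.0061|z|$, $4$ from Lemma~\ref{lem:side}(iv), $3.6$ from $0.0024a_3$, $1.6$ from \eqref{eq:outer}, and $0.6$ from the part of $p^1$ outside $[-1,1]$.

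The function $T$ is affine in $v\in[0,v_0]$ and concave in $b\in[0.48,a]$. So it is enough to examine four cases. With $x=a-0.631$ and $0.48\le a\le0.72$, they give
\[
\begin{array}{c|cc}
10^4\,T\ge&v=0&v=v_0\\\hline
b=0.48&2.608+0.74x+91x^2&2.66-1.63x+54x^2\\
b=a&2.78-4.59x+48x^2&3.01-4.59x+19x^2
\end{array}
\]
Each of these quadratics exceeds $2.6$ everywhere. Hence $\Delta\ge0.00024$, contrary to \eqref{eq:defect}. This proves Theorem~\ref{theo:f}, and with it Theorem~\ref{theo:main}.

\section{Proof of Theorem~\ref{theo:circle}}

In this section all functions live on $\R/L\Z$, and $\widehat F(k)=\int_0^LF(t)e^{ik\theta t}\,dt$. We identify $\nu$ with its density, which is $1$ for $|t|<\delta$ and $2$ elsewhere. The plan is to prescribe an oscillating odd part of $\mu$ and to solve for the even part.

Put $\eta=L/28$, so that $8\eta>\delta$. Let $o$ be the odd function that vanishes on $[0,8\eta]$ and takes the values
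\[
-0.75,\quad-0.94,\quad1.41,\quad1.45,\quad-1.21,\quad1
\]
on the intervals $(j\eta,(j+1)\eta)$, $j=8,\dots,13$. Then $S_o$ is linear between consecutive multiples of $\eta$. The values $S_o(j\eta)/\eta$ for $j=0,\dots,11$ are
\begin{gather*}
16.0016,\ -4.0808,\ -2.9332,\ -1.4443,\ 0.624,\ 1.6897,\\
-4.8638,\ -1.0771,\ 4.8258,\ 1.2314,\ -1.41,\ -0.5625,
\end{gather*}
and they are $0$ for $j=12,13,14$. Put
\[
e(t)=1.06\,(1-|t|/\eta)_+,\qquad g=\nu+e-S_o.
\]
For $k\ne0$ we have
\[
\widehat g(k)=\frac{2\sin k\theta}{k\theta}+\eta\Big(\frac{\sin(k\pi/28)}{k\pi/28}\Big)^2\Big(1.06-\sum_{|j|\le11}S_o(j\eta)\cos\frac{jk\pi}{14}\Big).
\]
Define $a>0$ by $a^2=-\widehat g(1)=0.38175\ldots$. For $2\le|k|\le28$ one finds $\widehat g(k)>-0.07$. By Parseval's identity,
\begin{equation}\label{eq:tail}
\frac1L\sum_{|k|>28}\widehat g(k)^2=\int g^2-\frac1L\sum_{|k|\le28}\widehat g(k)^2<3.3103-3.3052=0.0051.
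\end{equation}
In particular $|\widehat g(k)|<0.06$ for $|k|>28$. So there is a real even function $F\in L^2$ with
\[
\widehat F(k)=\sqrt{a^2+\widehat g(k)}-a\qquad(k\in\Z),
\]
and it satisfies $2aF+S_F=g$.

Let $\mu=a\boldsymbol\delta+(F+o)\,dt$, where $\boldsymbol\delta$ is the unit mass at $0$. Since $\widehat o$ is purely imaginary, $|\widehat\mu|^2=a^2+\widehat g+|\widehat o|^2$. That is,
\[
\mu*\overline\mu=\nu+a^2\boldsymbol\delta+e\,dt.
\]
Thus $\mu$ satisfies \eqref{eq:circle} with $\alpha=a^2+1.06\eta=0.434694\ldots<0.4347$.

It remains to show that $\mu\ge0$, for which it suffices that $g-S_F\ge2a|o|$. Put
\[
Q(t)=\frac1L\sum_{|k|\le28}\widehat F(k)^2\cos k\theta t,\qquad\Lambda=1+e-S_o-Q.
\]
For $|k|>28$ we have $|\widehat F(k)|\le|\widehat g(k)|/1.18$, so \eqref{eq:tail} gives $|S_F-Q|\le0.0037$. Evaluating the finite sums gives $|Q''|\le L^{-1}\sum_{|k|\le28}(k\theta)^2\widehat F(k)^2<64$, together with the following lower bounds:
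\[
\begin{array}{c|cccccccccc}
t/\eta&0&0.5&1&1.5&2&2.5&3&3.5&4&4.5\\\hline
\Lambda\ge&0.029&0.017&0.013&0.012&0.013&0.010&0.014&0.010&0.010&0.037
\end{array}
\]
\[
\begin{array}{c|cccccccccc}
t/\eta&5&6&7&8&9&10&11&12&13&14\\\hline
\Lambda\ge&0.065&0.50&0.43&0.24&0.53&0.770&0.816&0.85&0.88&0.90
\end{array}
\]
Between consecutive entries, $\Lambda$ differs from its chord by at most $64(\eta/2)^2/8<0.005$ on $[0,5\eta]$. On $[5\eta,14\eta]$ it differs by at most $64\eta^2/8<0.02$.

On $[0,8\eta]$ we therefore have $g-S_F\ge\Lambda-0.0037>0$. On the six remaining intervals $\nu=2$, so $g-S_F\ge1+\Lambda-0.0037$, which is at least
\[
1.21,\quad1.50,\quad1.746,\quad1.7923,\quad1.82,\quad1.85,
\]
respectively. The corresponding values of $2a|o|$ are less than
\[
0.93,\quad1.17,\quad1.743,\quad1.792,\quad1.50,\quad1.24.
\]
By symmetry $\mu\ge0$ on the whole circle, and Theorem~\ref{theo:circle} follows.

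\section*{Concluding remarks}

Convolving with a narrow box and truncating extends Theorem~\ref{theo:f}, with a weak inequality, to all nonnegative $f\in L^1(\R)$. In the normalization of \cite{BS}, it reads
\[
\inf_{0\le t\le1}\int f(x)f(x+t)\,dx\le0.41073\,\Big(\int f\Big)^2.
\]

We have not determined $\db$, nor the optimal constant in Theorem~\ref{theo:f}. By \cite{CG}, the latter lies in $[2.4347,\,2.436778]$, so our gain is about one tenth of the most that this inequality could give. The main obstacle to going further with our method is the small value of $w$ in Lemma~\ref{lem:rect}. The profile found by Chen and Gu suggests what the sharp statement should be.

\begin{ques}
Is the optimal constant in Theorem~\ref{theo:f} the infimum of $(a+\|h\|)^2$ over all $a>0$ and all $h\ge0$ supported in $[0,1]$ that satisfy $ah=(1-S_h)_+$ on $[0,1]$?
\end{ques}

\end{document}
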